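\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Po}{P^{\circ}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator*{\argmin}{arg\,min}

\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

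\title{Optimal Frank--Wolfe Algorithms with Barrier Step-Size\\
for Smooth Adaptable Functions up to the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Relative smoothness (the smooth adaptable property) matters most when the kernel is singular on the boundary of the feasible set, as entropies and logarithmic barriers are. The Frank--Wolfe (FW) theory for such functions has so far excluded this case. We show that it can be handled optimally by changing the step-size rule.
For every convex function that is $L$-smooth relative to a $\theta$-self-concordant barrier, our algorithm needs $\O(L\theta^2/\epsilon)$ linear minimizations, plus a start-up cost. For the Shannon and von Neumann entropies of order $m$, it needs $\O(Lm/\epsilon)$. The feasible set may be any compact convex subset of the closed domain, the solution may lie on the boundary, and no diameter or gradient bound appears in the leading term. Matching lower bounds hold for the barrier class and for the von Neumann entropy.
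On affine slices of the domain, which include all polytopes in standard form, we prove linear convergence with no pyramidal width and no distance to the boundary in the rate. This holds under relative strong convexity and, for nonconvex objectives, under a relative Polyak--\L{}ojasiewicz inequality.
Our steps may increase the objective, and this is necessary: on an explicit example, classical FW with any descent step-size rule is exponentially slower.
\end{abstract}

\section{Introduction}
We study the problem
\begin{equation}\label{prob}
\min_{x\in P}\ f(x),
\end{equation}
where the compact convex set $P\subset\R^n$ is accessed through a linear minimization oracle (LMO), which maps a vector $c$ to a point of $\argmin_{v\in P}\ip{c}{v}$. The objective may be convex or not. Instead of a Lipschitz gradient, we assume that $f$ is $L$-smooth adaptable ($L$-smad) with respect to a kernel $\phi$ \citep{BBT17,LFN18,BSTV18}. The main examples are Poisson likelihoods, optimal experimental design, and classical and quantum relative entropies. In all of them $\nabla\phi$ blows up on part of $P$.

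\paragraph{Overview of Existing FW Theory:}
For Lipschitz gradients, the algorithm of \citet{FW56} needs $\O(1/\epsilon)$ LMO calls in the convex case, and this is optimal \citep{Jaggi13,Lan13}. It converges linearly for strongly convex objectives with an interior minimizer \citep{GM86}, and away steps give linear convergence on polytopes \citep{LJJ15}.

Two lines of work go beyond Lipschitz gradients. The first treats $L$-smad functions \citep{VS24,VS25,TPT26}. Its most complete form is due to \citet{TPT26}, who ask whether FW keeps its rates, including linear ones, without smoothness and convexity. They assume that $P$ lies in the interior of $\dom\phi$ and that the Bregman distance $D_\phi$ satisfies
\begin{equation}\label{eq:old}
D_\phi(x+\gamma(v-x),x)\le\gamma^{1+\nu}D_\phi(v,x),\qquad D^2:=\sup_{x,v\in P}D_\phi(v,x)<\infty,
\end{equation}
for some $\nu>0$. They then obtain $\O((LD^2/\epsilon)^{1/\nu})$ iterations for convex $f$, and linear rates under growth conditions. Both parts of \eqref{eq:old} fail once $P$ touches the boundary. For $\phi(x)=-\log x$ or $x\log x$ and $v=1$, letting $x\downarrow0$ gives $D_\phi(v,x)\to\infty$ and $D_\phi(x+\gamma(v-x),x)/D_\phi(v,x)\to\gamma$. If instead $P$ avoids the boundary and $\phi$ is $C^2$, then $\nabla f$ is already Lipschitz on $P$.

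The second line allows singularities but requires the objective itself to be self-concordant. Extending \citet{Kha96}, \citet{ZF23} minimize a $\theta$-logarithmically homogeneous barrier plus a term $h$ that is handled inside the oracle. Their leading term is $\O((\theta+R_h)^2/\epsilon)$, where $R_h$ is the variation of $h$. \citet{DSSS23} and \citet{CBP24} treat generalized self-concordant objectives, with constants that depend on Hessian bounds over level sets. An $L$-smad function need not be self-concordant, convex, or twice differentiable, so these results do not cover the class.

\paragraph{Research Idea:}
The Bregman gradient method has no difficulty with singular kernels. This leads to the following question.
\begin{center}
\emph{Can FW minimize every smooth adaptable function up to the boundary of the kernel's domain,\\ and what is the best possible number of LMO calls?}
\end{center}
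The obstacle is that the LMO may return a vertex that is arbitrarily far away in the local geometry, which forces a tiny step. We use the fact that such a vertex is always a steep descent direction for a barrier $\psi$ of the domain. We therefore run the line search on a function that contains \emph{one more multiple of $\psi$} than the function whose gradient is sent to the LMO. The extra slope grows in proportion to the distance of the vertex and pays for the shorter step. Every step then makes the same guaranteed progress.

\paragraph{Contribution:}
We answer the question for all kernels dominated by a self-concordant barrier. Table~\ref{tab} lists the rates. The algorithm makes one LMO call per iteration, uses no Hessian, and needs none of $L$, $\nu$, or $\phi$.
\begin{itemize}
\item For convex $f$ we prove the leading terms $L\theta^2/\epsilon$ for barrier kernels and $Lm/\epsilon$ for entropies (Theorem~\ref{thm:convex}). The theorem contains the rate under \eqref{eq:old}, and it removes $R_h$ from the leading term of \citet{ZF23}. Theorem~\ref{thm:lower} gives matching lower bounds.
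\item On affine slices of the domain we prove linear convergence at a rate that depends only on $L/\mu$ and $\theta$ (Theorem~\ref{thm:linear}). Theorem~\ref{thm:PL} gives a linear rate without convexity, and Theorem~\ref{thm:nonconvex} bounds the ordinary FW gap for every nonconvex function in the class.
\item No descent step-size rule for classical FW has such guarantees (Theorem~\ref{thm:monotone}). This includes exact line search, short steps, and the adaptive rules of \citet{PNAJ20} and \citet{TPT26}.
\end{itemize}

\begin{table}[t]
\centering\small
\caption{Leading terms of the number of LMO calls, up to constants. In the first five rows $P$ may touch the boundary, where \eqref{eq:old} fails. Here $h_0$ is the initial primal gap, and a slice is a set of the form (closed domain)\,$\cap$\,(affine subspace).}\label{tab}
\begin{tabular}{lllll}
\toprule
Kernel & Objective & $P$ & Upper bound & Lower bound\\
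\midrule
$\theta$-barrier & convex & any & $L\theta^2/\epsilon$ (Thm.~\ref{thm:convex}) & $L\theta^2/\epsilon$ (Thm.~\ref{thm:lower})\\
entropy, order $m$ & convex & any & $Lm/\epsilon$ (Thm.~\ref{thm:convex}) & $Lm/\epsilon$ (matrices, Thm.~\ref{thm:lower})\\
$\theta$-barrier & rel.\ strongly convex & slice & $(L/\mu)\theta^2\log\epsilon^{-1}$ (Thm.~\ref{thm:linear}) & \\
$\theta$-barrier & nonconvex, rel.\ PL & slice & $(L/\mu)\theta^2\log\epsilon^{-1}$ (Thm.~\ref{thm:PL}) & \\
$\theta$-barrier & nonconvex (FW gap) & any & $L\theta^2h_0/\epsilon^2$ (Thm.~\ref{thm:nonconvex}) & \\
\midrule
satisfies \eqref{eq:old} & convex & interior & $(LD^2/\epsilon)^{1/\nu}$ (known, recovered) & \\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}
For a differentiable function $g$, write $D_g(y,x):=g(y)-g(x)-\ip{\nabla g(x)}{y-x}$. The pair $(f,\phi)$ is $L$-smad when $|D_f|\le LD_\phi$. We only use the upper bound $D_f\le LD_\phi$.

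\begin{definition}[Self-Concordant Barrier \citep{NN94}]
Let $C\subset\R^n$ be open and convex, and let $\theta\ge1$. A convex $C^3$ function $\psi:C\to\R$ is a \emph{$\theta$-barrier} if it tends to $\infty$ at every boundary point of $C$ and, with $\|h\|_x:=\ip{\nabla^2\psi(x)h}{h}^{1/2}$,
\[
|\nabla^3\psi(x)[h,h,h]|\le2\|h\|_x^3,\qquad|\ip{\nabla\psi(x)}{h}|\le\sqrt\theta\,\|h\|_x\qquad(x\in C,\ h\in\R^n).
\]
\end{definition}
The Hessian may be degenerate, and $\psi\equiv0$ on $C=\R^n$ is allowed. The Burg entropy $-\sum_{i=1}^m\log x_i$ and $-\log\det$ on $m\times m$ matrices are $m$-barriers. We use three standard facts \citep[Theorems 5.1.5, 5.1.8, 5.1.9, and 5.3.7]{Nes18}. Let $x\in C$ and $r=\|y-x\|_x$.
\begin{itemize}
\item[(B1)] If $r<1$, then $y\in C$ and $D_\psi(y,x)\le-r-\log(1-r)$. The right-hand side is at most $r^2$ for $r\le1/2$.
\item[(B2)] If $y\in C$, then $\ip{\nabla\psi(y)-\nabla\psi(x)}{y-x}\ge r^2/(1+r)$ and $D_\psi(y,x)\ge r-\log(1+r)$.
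\item[(B3)] If $y\in\cl C$, then $\ip{\nabla\psi(x)}{y-x}\le\theta$.
\end{itemize}
For $x\in C$ and $v\in\cl C$, define the \emph{weight}
\begin{equation}\label{eq:w}
w_x(v):=2+\frac1\theta\ip{\nabla\psi(x)}{x-v}.
\end{equation}
It is affine in $v$, so an LMO can take it into account. It nevertheless controls the local norm.

\begin{lemma}[The weight bounds the local distance]\label{lem:weight}
For $x\in C$ and $v\in\cl C$, we have $w_x(v)\ge1$ and $\|v-x\|_x\le3\theta\,w_x(v)$.
\end{lemma}
This is a variant of a classical barrier estimate \citep[Theorem 5.3.8]{Nes18}. A bound of the same kind underlies the analysis of \citet{ZF23}. The proof is in Appendix~\ref{app:sc}.

\section{Proposed Barrier FW Algorithm}
\subsection{Normalized Scaling Property}
We replace \eqref{eq:old} by a scaling inequality along steps that are divided by the weight.

\begin{assumption}\label{ass}
\begin{itemize}
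\item[(i)] $\psi$ is a $\theta$-barrier on $C$, the set $P\subset\cl C$ is compact and convex, and $x_0\in\Po:=P\cap C$.
\item[(ii)] $f$ is $C^1$ on an open set containing $\Po$, and $f^*:=\inf_{\Po}f>-\infty$.
\item[(iii)] $\phi$ is differentiable on an open set containing $\Po$, and $D_f(y,x)\le LD_\phi(y,x)$ for $x,y\in\Po$.
\item[(iv)] There are $K>0$ and $\nu\in(0,1]$ such that, for $x\in\Po$, $v\in P$, and $0\le s\le1/(6\theta)$,
\[
D_\phi\Big(x+\frac{s}{w_x(v)}(v-x),\,x\Big)\le Ks^{1+\nu}.
\]
\end{itemize}
\end{assumption}
We write $\gap(x):=\max_{v\in P}\ip{\nabla f(x)}{x-v}$ for the FW gap, and set
\[
h_0:=f(x_0)-f^*,\qquad\psi^*:=\inf_{\Po}\psi,\qquad B:=\psi(x_0)-\psi^*.
\]
The number $B$ is finite because $\psi$ is convex and $P$ is bounded. It vanishes when $x_0$ is the analytic center of $P$. For the Burg entropy, it depends only logarithmically on how close $x_0$ is to the boundary.

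\begin{proposition}[Kernels with the normalized scaling property]\label{prop:kernels}
Under Assumption~\ref{ass}(i), part (iv) holds in the following cases.
\begin{itemize}
\item[(a)] $\phi=\psi$, with $\nu=1$ and $K=9\theta^2$.
\item[(b)] $\phi(X)=\tr(X\log X)$ and $\psi=-\log\det$ on Hermitian $m\times m$ matrices, and $P\subset\{X\succeq0:\tr X\le1\}$, with $\nu=1$ and $K=\theta=m$. Diagonal matrices give the Shannon entropy.
\item[(c)] $\phi$ satisfies \eqref{eq:old} on $P$ with $\nu\le1$, with $K=D^2$. Any $\psi$ works, including $\psi\equiv0$ with $\theta=1$.
\end{itemize}
The property is preserved when $\phi$ and $\psi$ are composed with the same affine map, and when kernels sharing a barrier are added.
\end{proposition}
The proof is in Appendix~\ref{app:sc}. The constants in (a) and (b) do not depend on $P$.

\subsection{Barrier Step-Size Strategy for \texorpdfstring{$\gamma_t$}{the step}}
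For $\beta\in\R$, let
\[
F_\beta:=f+\frac\beta\theta\,\psi.
\]
Algorithm~\ref{alg} keeps an accuracy level $\eta$. It calls the LMO on $\nabla F_{(\alpha-1)\eta}$ and backtracks on $F_{\alpha\eta}$. The mode $\alpha$ selects one of three variants. For $\alpha=1$, the LMO receives $\nabla f(x_t)$, so the method is the \emph{classical} FW algorithm with a new step-size. Mode $\alpha=2$ saves a logarithmic factor and is optimal. Mode $\alpha=0$ decreases $f$ monotonically and is used for the nonconvex linear rate.

\begin{algorithm}[t]
\caption{Frank--Wolfe algorithm with the barrier step-size}\label{alg}
\DontPrintSemicolon
\KwIn{$x_0\in\Po$, level $\eta_0>0$, mode $\alpha\in\{0,1,2\}$}
$k\leftarrow0$, $\eta\leftarrow\eta_0$\;
\For{$t=0,1,\ldots$}{
$v_t\in\argmin_{v\in P}\ip{\nabla F_{(\alpha-1)\eta}(x_t)}{v}$, \quad$g_t\leftarrow\ip{\nabla F_{(\alpha-1)\eta}(x_t)}{x_t-v_t}$\;
\eIf{$g_t\le2\eta$}{
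$z_k\leftarrow x_t$, $x_{t+1}\leftarrow x_t$, $k\leftarrow k+1$, $\eta\leftarrow\eta/2$\;
}{
$b_t\leftarrow\ip{\nabla F_{\alpha\eta}(x_t)}{x_t-v_t}$\;
$\gamma_t\leftarrow$ the largest $\gamma\in\{2^{-j}/w_{x_t}(v_t):j=0,1,\ldots\}$ such that $y=x_t+\gamma(v_t-x_t)$ lies in $C$ and $F_{\alpha\eta}(y)\le F_{\alpha\eta}(x_t)-\gamma b_t/2$\;
$x_{t+1}\leftarrow x_t+\gamma_t(v_t-x_t)$\;
}}
\end{algorithm}

\emph{Stage $k$} consists of the iterations with $\eta=\eta_k:=2^{-k}\eta_0$. It starts at $z_{k-1}$, where $z_{-1}:=x_0$, makes $N_k$ steps, and ends at $z_k$. The number of LMO calls needed to produce $z_k$ is $T_k:=\sum_{j\le k}(N_j+1)$. All our rates follow from one lemma, proved in Appendix~\ref{app:sc}.

\begin{lemma}[Progress from the barrier step-size]\label{lem:progress}
Suppose that Assumption~\ref{ass} holds, and let
\[
M(\eta):=\max\big\{(4LK/\eta)^{1/\nu},\,72\theta\big\}.
\]
If $g_t>2\eta$, then $b_t>\eta\,w_{x_t}(v_t)$. The backtracking stops after at most $1+\lceil\log_2M(\eta)\rceil$ trials and decreases $F_{\alpha\eta}$ by at least $\eta/(4M(\eta))$. Consequently,
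\begin{equation}\label{eq:N}
N_k\le\frac{4M(\eta_k)}{\eta_k}\Big(F_{\alpha\eta_k}(z_{k-1})-\inf_{\Po}F_{\alpha\eta_k}\Big).
\end{equation}
\end{lemma}

\section{Optimal and Linear Convergence for Convex Optimization}
In this section $f$ is convex on $\Po$, so that $f(x)-f^*\le\gap(x)$. The proofs are in Appendix~\ref{app:convex}.

\begin{theorem}[Convergence up to the boundary]\label{thm:convex}
Suppose that Assumption~\ref{ass} holds and that $f$ is convex. For $0<\epsilon\le\eta_0$, let
\[
\Lambda:=\lceil\log_2(3\eta_0/\epsilon)\rceil,\qquad S_\epsilon:=2(24LK/\epsilon)^{1/\nu}+72\theta(\Lambda+1).
\]
For $\alpha\in\{1,2\}$, Algorithm~\ref{alg} satisfies $f(z_\Lambda)-f^*\le\gap(z_\Lambda)\le\epsilon$ and
\[
T_\Lambda\le\begin{cases}
17S_\epsilon+4M(\eta_0)\big(h_0/\eta_0+2B/\theta\big)&\text{if }\alpha=2,\\[2pt]
S_\epsilon\big(1+4h_0/\eta_0+4B/\theta+16\Lambda\big)&\text{if }\alpha=1.
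\end{cases}
\]
In particular, let $\alpha=2$ and $\eta_0\ge\max\{h_0,4LK\theta^{-\nu}\}$. Then
\[
T_\Lambda=\O\Big(\frac{L\theta^2}{\epsilon}+\theta\Lambda+B\Big)\ \text{ for a barrier kernel},\qquad
T_\Lambda=\O\Big(\frac{Lm}{\epsilon}+m\Lambda+B\Big)\ \text{ for an entropy kernel},
\]
where the hidden constants are absolute.
\end{theorem}
For $\alpha=2$, any $\eta_0$ gives the same leading term, and an overestimate costs only a logarithm. Adding a large linear function to $f$ affects the bound only through $\eta_0$.

We call $P$ a \emph{slice} if $P=\cl C\cap\aff P$. Every polytope $\{x\ge0:Ax=b\}$ with a strictly positive point is a slice for the Burg entropy. Every bounded, strictly feasible spectrahedron in standard form is a slice for $-\log\det$.

\begin{theorem}[Linear convergence with no geometric constant]\label{thm:linear}
Suppose that Assumption~\ref{ass} holds with $\phi=\psi$, that $P$ is a slice, and that $f-\mu\psi$ is convex on $\Po$ for some $0<\mu\le L$. With $\alpha=2$, for all $k\ge0$,
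\[
f(z_k)-f^*\le\gap(z_k)\le3\eta_02^{-k},\qquad T_k\le T_0+k\Big(1+4608\,\frac L\mu\,\theta^2\Big).
\]
If $\eta_0\ge\max\{h_0,36L\theta\}$, then $T_0=\O(\theta+B)$.
\end{theorem}
The minimizer lies in $\Po$ here, but it may be arbitrarily close to the boundary. The earlier linear rates deteriorate with that distance \citep{GM86,VS25,TPT26} or depend on the pyramidal width \citep{LJJ15}. The rate above involves neither.

\section{Global and Linear Convergence for Nonconvex Optimization}
We now drop convexity. The proofs are in Appendix~\ref{app:nonconvex}. Stationarity is measured by the ordinary FW gap, and not by a scaled quantity that could vanish merely because the iterate is near the boundary.

\begin{theorem}[Global convergence]\label{thm:nonconvex}
\begin{itemize}
\item[(a)] Under Assumption~\ref{ass}(i) and (ii) alone, for $\alpha\in\{1,2\}$ every stage is finite and $\gap(z_k)\le3\eta_02^{-k}$.
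\item[(b)] Under Assumption~\ref{ass}, the choice $\alpha=1$, $\eta_0=\epsilon/2$ gives $\gap(z_0)\le\epsilon$ with
\[
T_0\le1+4M(\epsilon/2)\Big(\frac{2h_0}\epsilon+\frac B\theta\Big).
\]
The leading term is $\O(L\theta^2h_0/\epsilon^2)$ for a barrier kernel and $\O(Lmh_0/\epsilon^2)$ for an entropy kernel.
\end{itemize}
\end{theorem}

For a linear rate we use the \emph{normalized gap}
\[
G(x):=\max_{v\in P}\frac{\ip{\nabla f(x)}{x-v}}{w_x(v)}.
\]

\begin{theorem}[Linear convergence without convexity]\label{thm:PL}
Suppose that Assumption~\ref{ass} holds with $\nu=1$, and that for some $\mu>0$,
\begin{equation}\label{eq:PL}
G(x)^2\ge\mu\,(f(x)-f^*)\qquad\text{for all }x\in\Po\text{ with }f(x)\le f(x_0).
\end{equation}
With $\alpha=0$ and $\eta_0\ge\gap(x_0)$, for all $k\ge0$,
\[
f(z_k)-f^*\le4^{-k}\eta_0^2/\mu,\qquad T_k\le1+k\Big(1+\frac{64LK}\mu\Big)+2304\,\theta\sqrt{h_0/\mu}.
\]
If $P$ is a slice, then \eqref{eq:PL} holds with $\mu=2\bar\mu/9$ whenever the relative Polyak--\L{}ojasiewicz (PL) inequality $(\|\nabla f(x)\|_x^*)^2\ge2\bar\mu(f(x)-f^*)$ holds on the same sublevel set. Here $\|g\|_x^*$ is the supremum of $\ip gh$ over all $h$ parallel to $\aff P$ with $\|h\|_x<1$.
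\end{theorem}

\begin{remark}
For $\psi\equiv0$ we have $G=\gap/2$. Suppose that $f$ is $\rho$-weakly convex, has quadratic growth with a modulus larger than $\rho$, and has an interior minimizer. \citet[Appendix C]{TPT26} show that the FW gap then dominates a multiple of $\|\nabla f\|$ and that a local PL inequality holds. Their interior setting with $\nu=1$ is therefore a special case of \eqref{eq:PL}.
\end{remark}

\section{Lower Bounds}
An \emph{LMO algorithm} is a deterministic procedure that knows $f$, $\phi$, $\psi$, and $x_0$ completely, accesses $P$ only through the LMO, and returns a point of $P$ on every instance. It may send arbitrary vectors to the oracle. The proofs are in Appendix~\ref{app:lower}.

\begin{theorem}[Optimality of the rates]\label{thm:lower}
Let $L>0$, and consider any LMO algorithm that makes at most $T$ calls, with output $\hat x$.
\begin{itemize}
\item[(a)] For every even $\theta\ge2$, there is a convex instance of Assumption~\ref{ass} in dimension $\O(T+\theta)$, with $\phi=\psi$, $B\le\theta$, and $h_0\le L\theta$, such that
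\[
f(\hat x)-f^*\ge\frac{L\theta^2}{8(T+2\theta)}.
\]
\item[(b)] If $m\le T\le m(m-1)/256$, there is a convex instance with the von Neumann entropy of order $m$, $B=0$, and $h_0\le L$, such that $f(\hat x)-f^*\ge Lm/(256T)$.
\end{itemize}
\end{theorem}
Combine this with Theorem~\ref{thm:convex}, taking $\eta_0=36L\theta$ in (a) and $\eta_0=4L$ in (b). The minimax number of LMO calls on these two classes is
\[
\Theta(L\theta^2/\epsilon)\quad\text{for }\epsilon\le L\theta/32,\qquad\qquad\Theta(Lm/\epsilon)\quad\text{for }2L/m\le\epsilon\le L/512.
\]

The next theorem shows that the classical FW direction requires steps that increase $f$.

\begin{theorem}[Descent step-sizes are exponentially slower]\label{thm:monotone}
For every $R\ge10$, there is a convex instance of Assumption~\ref{ass} on a polytope in $\R^3$, with $\phi=\psi$, $\theta=2$, $L=8$, $\gap(x_0)=1$, and $B\le2\log R$, that has the following property. Let $x_{t+1}=x_t+\gamma_t(v_t-x_t)$, where $v_t$ is a vertex minimizing $\ip{\nabla f(x_t)}{\cdot}$, and $\gamma_t\in[0,1]$ is any step-size with $x_{t+1}\in C$ and $f(x_{t+1})\le f(x_0)$. Then
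\[
f(x_t)-f^*\ge\frac14\qquad\text{for all }t<\sqrt{(R-2)/8}.
\]
In contrast, Algorithm~\ref{alg} with $\alpha=1$ and $\eta_0=1$ reaches error $1/8$ in $\O(\log R)$ iterations.
\end{theorem}

\section{Applications}
We record the leading terms that Theorem~\ref{thm:convex} gives with $\alpha=2$. In each case, $x_0$ is assumed to lie in the interior of the barrier's domain.

\paragraph{Barrier plus regularizer:}
\citet{ZF23} minimize $\psi(Ax)+h(x)$. Assume that $A$ maps $\dom h$ into $\cl C$, as in their applications. Take $P=\{(x,r):h(x)\le r\le\sup_{\dom h}h\}$ and $f(x,r)=\psi(Ax)+r$. Every vector sent to the LMO has $r$-coordinate $1$, so each call is one call to their oracle. We obtain $\O(\theta^2/\epsilon)$ in place of $\O((\theta+R_h)^2/\epsilon)$. The variation $R_h$ enters only the start-up cost, through $B\le h_0+R_h$.

\paragraph{Nonnegative linear inverse problems:}
Let $A\ge0$ have no zero row and let $b>0$. The Kullback--Leibler divergence of $Ax$ from $b$ is smooth relative to the Shannon entropy, with $L$ the largest column sum of $A$ \citep[Lemma 8]{BBT17}. Over $\{x\ge0:\sum_ix_i\le1\}$ we obtain $\O(Ln/\epsilon)$. \citet{TPT26} test this problem numerically, but its feasible set touches the boundary and so falls outside their assumptions.

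\paragraph{Quantum information:}
Key rates in quantum key distribution are computed by FW \citep{WLC18}. The objective is $f(X)=\phi(\mathcal G X)-\phi(\mathcal Z\mathcal GX)$ over a set of states. Here $\phi$ is the von Neumann kernel, $\mathcal G$ is completely positive and trace nonincreasing with $m\times m$ outputs, and $\mathcal Z$ is a pinching. The function $f$ is convex, and so is $\phi\circ\mathcal G-f$. Hence $L=1$, and we obtain $\O(m/\epsilon)$.

The relative entropy of entanglement of a state $\rho$ requires minimizing $-\tr(\rho\log X)$ over separable states. By operator concavity of the logarithm, this function is $\lambda_{\max}(\rho)$-smooth relative to $-\log\det$ \citep[see][]{HSF24}. We obtain $\O(\lambda_{\max}(\rho)m^2/\epsilon)$.

\paragraph{Singular optimal designs:}
The $D_s$-criterion is $f(X)=-\log\det X+\log\det X_{22}$, where $X_{22}$ is a principal block of the $m\times m$ information matrix $X$. It is convex and $1$-smooth relative to $-\log\det$. We obtain $\O(m^2/\epsilon)$ even when the optimal information matrix is singular.

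\section{Conclusion and Future Work}
\paragraph{Summary:}
A line search on the objective plus a vanishing barrier extends FW to smooth adaptable functions with singular kernels. The resulting complexity is optimal for the class of barrier kernels and for the von Neumann entropy. On slices, the linear rates are free of geometric constants.

\paragraph{Limitations and future work:}
The method needs a computable barrier whose closed domain contains $P$. For kernels that are more singular than a barrier, we prove convergence but no rate. The lower bounds concern high dimensions and the stated ranges of $\epsilon$, and we do not claim that the linear or nonconvex rates are optimal. We have not optimized the constants or the number of gradient evaluations, and we report no experiments. It remains open whether away steps give a linear rate that is independent of the distance to the boundary on polytopes that are not slices.

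\appendix
\section{Related Work}
\paragraph{Barriers in first-order methods:}
Measuring progress by a potential that contains a barrier goes back to \citet{Kar84}, and dividing a step by $w_x(v)$ resembles his projective rescaling. \citet{GK96} combine logarithmic potentials with linear oracles for resource sharing. \citet{DS25} reduce an objective-plus-barrier potential in nonconvex conic problems by solving linear systems in the barrier's Hessian.

The closest algorithm is the homotopy method of \citet{DISS22}, which runs FW on an objective plus a geometrically decreasing barrier. Their purpose is to enforce additional conic constraints. They keep the objective inside the oracle, use the same barrier weight in the oracle and in the line search, and obtain a bound of order $\epsilon^{-2}$ that is quadratic in the range of the objective. We share their stage structure. The new ingredient is the mismatch between the two weights, which gives $b_t>\eta\,w_{x_t}(v_t)$. For objectives that are themselves barriers, \citet{Zhao23} proves linear convergence of away-step FW on polytopes, with data-dependent constants.

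\paragraph{Lower bounds:}
\citet{DTAB22} and \citet{AO26} bound the number of \emph{gradient} calls under relative smoothness. Theorem~\ref{thm:lower} concerns LMO calls when the objective is known. It follows the sparsity method of \citet{Jaggi13} and \citet{Lan13}. See \citet{GL26} for adversarial LMOs on strongly convex sets.

\section{Results from Self-Concordance}\label{app:sc}
\subsection{Proof of Lemma~\ref{lem:weight}}
The bound $w_x(v)\ge1$ is (B3). Let $r=\|v-x\|_x$ and $y=(x+v)/2\in C$. Since $\|y-x\|_x=r/2$, (B2) gives
\[
\ip{\nabla\psi(y)-\nabla\psi(x)}{v-x}\ge\frac{r^2}{2+r}\ge r-2.
\]
By (B3), $\ip{\nabla\psi(y)}{v-x}=2\ip{\nabla\psi(y)}{v-y}\le2\theta$. Therefore
\[
r\le2+2\theta+\ip{\nabla\psi(x)}{x-v}=2+\theta w_x(v)\le3\theta w_x(v).\qed
\]

Together with (B1), the lemma shows that for $x\in\Po$, $v\in P$, and $0\le s\le1/(6\theta)$,
\begin{equation}\label{eq:step}
y_s:=x+\frac s{w_x(v)}(v-x)\in\Po\qquad\text{and}\qquad D_\psi(y_s,x)\le9\theta^2s^2.
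\end{equation}

\subsection{Proof of Proposition~\ref{prop:kernels}}
Part (a) is \eqref{eq:step}. Part (c) holds because $s/w_x(v)\le s$.

For (b), note that $w:=w_X(V)=1+\tr(X^{-1}V)/m$. Let $X=\sum_jx_jQ_j$ and $Y=\sum_iy_iP_i$ be spectral decompositions of positive definite matrices. Using $\log u\le u-1$,
\begin{align*}
D_\phi(Y,X)&=\sum_{i,j}\tr(P_iQ_j)\Big(y_i\log\frac{y_i}{x_j}-y_i+x_j\Big)\\
&\le\sum_{i,j}\tr(P_iQ_j)\frac{(y_i-x_j)^2}{x_j}=\tr\big((Y-X)X^{-1}(Y-X)\big).
\end{align*}
Take $Y-X=(s/w)(V-X)$. Since $V^2\preceq V$ and $\tr X\le1$,
\[
D_\phi(Y,X)\le\frac{s^2}{w^2}\big(\tr(V^2X^{-1})-2\tr V+\tr X\big)\le\frac{s^2}{w^2}\big(\tr(VX^{-1})+1\big)\le\frac{ms^2}w\le ms^2.
\]

Bregman distances, weights, and the barrier property all pull back under affine maps. For a sum of kernels, add the constants $K$ and take the smaller $\nu$, which is valid because $s\le1$.\qed

\subsection{Proof of Lemma~\ref{lem:progress}}
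Write $x=x_t$, $v=v_t$, $w=w_x(v)$, $F=F_{\alpha\eta}$, and $M=M(\eta)$. Since $F-F_{(\alpha-1)\eta}=(\eta/\theta)\psi$,
\[
b_t=g_t+\frac\eta\theta\ip{\nabla\psi(x)}{x-v}=g_t+\eta(w-2)>\eta w.
\]
Hence $\gamma b_t>s\eta$ for $\gamma=s/w$ and any $s>0$. Let $0<s\le1/M$. By \eqref{eq:step}, $\alpha\le2$, and $M\ge72\theta$, we have $y_s\in\Po$ and
\[
\frac{\alpha\eta}\theta D_\psi(y_s,x)\le18\theta\eta s^2\le\frac{s\eta}4.
\]
Assumption~\ref{ass}(iii) and (iv), which are used only here, give
\begin{equation}\label{eq:Df}
D_f(y_s,x)\le LKs^{1+\nu}\le\frac{s\eta}4.
\end{equation}
Thus
\[
F(y_s)\le F(x)-\gamma b_t+\frac{s\eta}2\le F(x)-\frac{\gamma b_t}2,
\]
so every trial with $s=2^{-j}\le1/M$ is accepted. The accepted trial therefore has $j\le\lceil\log_2M\rceil$ and $s\ge1/(2M)$. It decreases $F$ by at least $\gamma_tb_t/2\ge s\eta/2\ge\eta/(4M)$. Since $\gamma_t\le1$, the new iterate lies in $\Po$. Summing over the steps of stage $k$ gives \eqref{eq:N}.\qed

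\subsection{Certificates at the End of a Stage}
The test $g_t\le2\eta_k$ says that
\begin{equation}\label{eq:cert}
\ip{\nabla F_{(\alpha-1)\eta_k}(z_k)}{z_k-v}\le2\eta_k\qquad\text{for all }v\in P.
\end{equation}
Using (B3) for $\alpha=2$ and \eqref{eq:w} for $\alpha=0$, we obtain
\begin{equation}\label{eq:cert2}
\gap(z_k)\le3\eta_k\ \ (\alpha=2),\qquad\gap(z_k)\le2\eta_k\ \ (\alpha=1),\qquad G(z_k)\le\eta_k\ \ (\alpha=0).
\end{equation}
For $\alpha=0$, the test is in fact equivalent to $G(z_k)\le\eta_k$.

\section{Proof of Convergence Analysis for Convex Optimization}\label{app:convex}
\subsection{Proof of Theorem~\ref{thm:convex}}
We have $\epsilon/6<\eta_\Lambda\le\epsilon/3$, so \eqref{eq:cert2} gives $\gap(z_\Lambda)\le\epsilon$. Because $\nu\le1$, summing a geometric series gives
\begin{equation}\label{eq:sum}
\Lambda+1\le\sum_{k=0}^\Lambda M(\eta_k)\le S_\epsilon.
\end{equation}

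\emph{Mode $\alpha=2$.} The function decreased in stage $k+1$ is $F_{2\eta_{k+1}}=F_{\eta_k}$. This is the function whose FW gap was certified at the end of stage $k$. It is convex, so \eqref{eq:cert} gives
\begin{equation}\label{eq:range}
F_{\eta_k}(z_k)-\inf_{\Po}F_{\eta_k}\le2\eta_k=4\eta_{k+1}.
\end{equation}
By \eqref{eq:N}, $N_{k+1}\le16M(\eta_{k+1})$. For the first stage, $F_{2\eta_0}(x_0)-\inf_{\Po}F_{2\eta_0}\le h_0+2\eta_0B/\theta$, so
\[
N_0\le4M(\eta_0)(h_0/\eta_0+2B/\theta).
\]
Summing and using \eqref{eq:sum} proves the bound. If $\eta_0\ge\max\{h_0,4LK\theta^{-\nu}\}$, then $M(\eta_0)=72\theta$ and $N_0\le288(\theta+2B)$. The two special cases follow from Proposition~\ref{prop:kernels}.

\emph{Mode $\alpha=1$.} Let
\[
E_k:=\frac{f(z_{k-1})-f^*}{\eta_k}+\frac{\psi(z_{k-1})-\psi^*}\theta.
\]
By \eqref{eq:N}, $N_k\le4M(\eta_k)E_k$. Since $F_{\eta_k}$ does not increase during stage $k$ and $f(z_k)\ge f^*$, we have $(\psi(z_k)-\psi^*)/\theta\le E_k$. By \eqref{eq:cert2} and convexity, $f(z_k)-f^*\le4\eta_{k+1}$. Thus $E_{k+1}\le E_k+4$, and
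\[
E_k\le h_0/\eta_0+B/\theta+4\Lambda\qquad(k\le\Lambda).
\]
Summing and using \eqref{eq:sum} completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:linear}}
The bound on the gap is \eqref{eq:cert2}, and the bound on $T_0$ was shown above. It remains to sharpen \eqref{eq:range}. Write $z=z_k$, $\eta=\eta_k$, and $F=F_\eta$.

Let $h$ be parallel to $\aff P$ with $\|h\|_z<1$. By (B1) and the slice property, $z-h\in P$, so \eqref{eq:cert} gives $\ip{\nabla F(z)}h\le2\eta$. By homogeneity, $\ip{\nabla F(z)}h\le2\eta\|h\|_z$ for every $h$ parallel to $\aff P$.

The function $F-\mu\psi$ is convex on $\Po$. For $y\in\Po$ and $r=\|y-z\|_z$, (B2) therefore gives
\[
F(z)-F(y)\le2\eta r-\mu\big(r-\log(1+r)\big).
\]
If $\tau:=2\eta/\mu\le1/2$, the maximum of the right-hand side over $r\ge0$ is
\[
\mu\big(-\tau-\log(1-\tau)\big)\le\mu\tau^2=4\eta^2/\mu.
\]
If $\tau>1/2$, then \eqref{eq:range} gives the bound $2\eta<8\eta^2/\mu$. In both cases, with $\eta'=\eta_{k+1}=\eta/2$,
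\[
F(z)-\inf_{\Po}F\le\min\{4\eta',\,32\eta'^2/\mu\}.
\]
Since $M(\eta')=\max\{36L\theta^2/\eta',72\theta\}$, \eqref{eq:N} yields
\[
N_{k+1}\le\max\{4608L\theta^2/\mu,\,1152\theta\}=4608L\theta^2/\mu.\qed
\]

\section{Proof of Convergence Analysis for Nonconvex Optimization}\label{app:nonconvex}
\subsection{Proof of Theorem~\ref{thm:nonconvex}}
(a) Fix a stage with level $\eta$. The function $F_{\alpha\eta}$ does not increase, $f\ge f^*$, and $\alpha>0$. Hence the iterates of the stage satisfy $\psi(x_t)\le c$ for some constant $c$. For $s\le1/(72\theta)$, (B3) and \eqref{eq:step} give $\psi(y_s)\le c+\theta+1$.

The set $\{x\in\Po:\psi(x)\le c+\theta+1\}$ is convex and compact, so $\nabla f$ is uniformly continuous on it. The Euclidean length of $y_s-x_t$ is at most $s$ times the diameter of $P$. Thus there is $M\ge72\theta$, independent of $t$, such that $D_f(y_s,x_t)\le s\eta/4$ for all $s\le1/M$.

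This replaces \eqref{eq:Df} in the proof of Lemma~\ref{lem:progress}. Each step decreases $F_{\alpha\eta}$ by at least $\eta/(4M)$, and $F_{\alpha\eta}$ is bounded below, so the stage is finite. The bound on the gap is \eqref{eq:cert2}.

(b) By \eqref{eq:cert2}, $\gap(z_0)\le2\eta_0=\epsilon$. Insert $F_{\eta_0}(x_0)-\inf_{\Po}F_{\eta_0}\le h_0+\eta_0B/\theta$ into \eqref{eq:N}.\qed

\subsection{Proof of Theorem~\ref{thm:PL}}
For $\alpha=0$ the line search decreases $f$, so \eqref{eq:PL} applies to every iterate. Since $w_{x_0}\ge1$ on $P$, we have $G(x_0)\le\gap(x_0)\le\eta_0$, and thus $N_0=0$. By \eqref{eq:cert2} and \eqref{eq:PL}, $f(z_k)-f^*\le\eta_k^2/\mu$, which is the first claim.

For $k\ge1$ we therefore have $f(z_{k-1})-f^*\le\min\{h_0,4\eta_k^2/\mu\}$. Using $M(\eta_k)\le4LK/\eta_k+72\theta$ in \eqref{eq:N},
\[
N_k\le\frac{64LK}\mu+288\,\theta\min\Big\{\frac{h_0}{\eta_k},\frac{4\eta_k}\mu\Big\}.
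\]
For $a,b\ge0$, splitting the sum at $\eta_k=\sqrt{a/b}$ gives $\sum_k\min\{a/\eta_k,b\eta_k\}\le4\sqrt{ab}$. The second terms thus add up to at most $2304\,\theta\sqrt{h_0/\mu}$.

Finally, let $P$ be a slice, and let $h$ be parallel to $\aff P$ with $\|h\|_x<1$. Then $v=x-h\in P$ by (B1), and $w_x(v)\le2+\theta^{-1/2}\le3$. Hence $G(x)\ge\|\nabla f(x)\|_x^*/3$, which proves the last claim.\qed

\section{Proof of the Lower Bounds}\label{app:lower}
\subsection{Proof of Theorem~\ref{thm:lower}}
\paragraph{Reduction to sparse points.}
Let $W$ be a finite ordered set containing $x_0$, and let the LMO of $\conv W$ return the first minimizer in $W$. Run the algorithm on $\conv W$. Let $W'$ consist of $x_0$ and the at most $T$ points returned. On $\conv W'$, with the induced order, the algorithm receives the same answers and so returns the same point $\hat x$. Its output must be feasible, so $\hat x\in\conv W'$. It therefore suffices to bound $f$ from below on convex hulls of $x_0$ and at most $T$ other points of $W$.

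\paragraph{Part (a).}
Let $\theta=2k$ and $N=1+\lceil2(4k+T)/k\rceil$. A point has $k$ blocks $(s_j,u_j)\in\R\times\R^{N+1}$, and $e_0,\ldots,e_N$ is the standard basis of $\R^{N+1}$. Let
\[
C=\{s_j>\|u_j\|\text{ for all }j\},\qquad\psi=-\sum_{j=1}^k\log\big(s_j^2-\|u_j\|^2\big),\qquad f=L\psi.
\]
The function $\psi$ is a $2k$-barrier, being a sum of $k$ standard barriers of second-order cones. Every block of $x_0$ equals $(1,e_0/2)$. For $1\le j\le k$ and $1\le i\le N$, the point $a_{ji}$ has block $j$ equal to $(k,ke_i)$ and all other blocks zero. Let $W$ consist of $x_0$ and all $a_{ji}$, and let $P=\conv W\subset\cl C$.

On $P$ we have $\sum_js_j=k$, so $\sum_j\log s_j\le0$. Hence, on $\Po$,
\[
\psi\ge-\sum_j\log\Big(1-\frac{\|u_j\|^2}{s_j^2}\Big)\ge\sum_j\frac{\|u_j\|^2}{s_j^2}\ge0.
\]
Since $\psi(x_0)=k\log(4/3)$, we get $B\le\theta$ and $h_0\le L\theta$.

Suppose that $\hat x\in\Po$ is a convex combination of $x_0$ and of $T_j$ points $a_{ji}$ for each $j$, with $\sum_jT_j\le T$. (Outside $\Po$ the objective is infinite.) Then $s_j=2u_{j,0}+\sum_{i\ge1}u_{j,i}$, and the last sum has at most $T_j$ nonzero terms. By the Cauchy--Schwarz inequality, $s_j^2\le(4+T_j)\|u_j\|^2$. Thus
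\[
\psi(\hat x)\ge\sum_{j=1}^k\frac1{4+T_j}\ge\frac{k^2}{4k+T}.
\]
The average of all $a_{ji}$ has $s_j=1$ and $\|u_j\|^2=1/N$. Its barrier value is
\[
k\log\frac N{N-1}\le\frac k{N-1}\le\frac{k^2}{2(4k+T)}.
\]
Subtracting gives $f(\hat x)-f^*\ge Lk^2/(2(4k+T))=L\theta^2/(8(T+2\theta))$.

\paragraph{Part (b).}
For each edge $e=\{i,j\}$ of the complete graph on $m$ vertices, let $V_e=\frac12(e_i+e_j)(e_i+e_j)^\top$. Let $W$ consist of $X_0=I/m$ and all $V_e$. Define
\[
H(X):=\tr(X\log X)+\log m,\qquad f(X):=L\big(H(X)+\tr((2I-\mathbf1\mathbf1^\top)X)\big).
\]
Then $D_f=LD_\phi$. For a convex combination $X=\beta X_0+\sum_ep_eV_e$, we have $f(X)=L(H(X)+\beta)$ and $H(X)\ge0$. Hence $h_0\le L$. Also $B=0$, because $I/m$ maximizes the determinant among positive semidefinite matrices of trace one.

The average $\bar X$ of all $V_e$ has diagonal entries $1/m$ and off-diagonal entries $1/(m(m-1))$. By the estimate in the proof of Proposition~\ref{prop:kernels}(b),
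\[
f^*\le L\,D_\phi(\bar X,I/m)\le Lm\|\bar X-I/m\|_F^2=\frac L{m-1}\le\frac{Lm}{256T}.
\]
It remains to show that $H(X)+\beta\ge m/(128T)$ when at most $T$ of the $p_e$ are nonzero. We use the Gibbs variational inequality, valid for all symmetric $Z$:
\begin{equation}\label{eq:gibbs}
H(X)\ge\tr(XZ)-\log\Big(\frac1m\tr e^Z\Big).
\end{equation}
Let $d=16T/m$, and let $U$ be the set of vertices of degree greater than $d$ in the graph $\{e:p_e>0\}$. Then $|U|\le m/8$. Since $T\ge m$, the target $m/(128T)$ is at most $1/128$. There are three cases.
\begin{itemize}
\item If $\beta\ge1/4$, there is nothing to prove.
\item If $\sum_{i\in U}X_{ii}\ge1/4$, take $Z=\frac12\sum_{i\in U}e_ie_i^\top$ in \eqref{eq:gibbs}. This gives $H(X)\ge\frac18-\frac{\sqrt e-1}8>\frac1{32}$.
\item Otherwise, the edges that meet $U$ have total weight at most $2\sum_{i\in U}X_{ii}<1/2$. The remaining edges of the graph then have total weight at least $1/4$. Their adjacency matrix $A$ satisfies $\|A\|_{\mathrm{op}}\le d$, $\tr A=0$, $\tr A^2\le2T$, and $\tr(XA)\ge1/4$. Take $Z=A/d$ and use $e^u\le1+u+u^2$ for $|u|\le1$. Then
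\[
H(X)\ge\frac1{4d}-\frac{2T}{md^2}=\frac1{8d}=\frac m{128T}.\qed
\]
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:monotone}}
\paragraph{The instance.}
Write $x=(u_1,u_2,y)$. Let $C=\{u_1,u_2>0\}$ and $\psi=-\log u_1-\log u_2$. Let $q=2u_1u_2/(u_1+u_2)$ be the harmonic mean, which is concave. Let $\chi(q)=q$ for $q\le2$ and $\chi(q)=2+2\log(q/2)$ for $q\ge2$. The function $\chi$ is $C^1$, concave, and increasing, so
\[
f(x):=u_1+u_2-2\chi(q)+y
\]
is $C^1$ and convex on $C$.

To bound its curvature, take a direction $h=(u_1d_1,u_2d_2,h_3)$, so that $\|h\|_x^2=d_1^2+d_2^2$. Let $\mathbb E$ and $\operatorname{Var}$ refer to the distribution that gives $d_1$ probability $u_2/(u_1+u_2)$ and $d_2$ the rest. The first two derivatives of $q$ along $h$ are $q\,\mathbb Ed$ and $-2q\operatorname{Var}d$. We have $q\chi'(q)\le2$ and $-q^2\chi''(q)\le2$, with one-sided derivatives at $q=2$. The second derivative of $f$ along $h$ is therefore at most
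\[
4(\mathbb Ed)^2+8\operatorname{Var}d\le8\,\mathbb Ed^2\le8\|h\|_x^2.
\]
Integrating along segments gives $D_f\le8D_\psi$.

Let $P$ be the convex hull of
\[
x_0=(1,1,1),\qquad o=(1,1,\tfrac12),\qquad a_1=(R,0,0),\qquad a_2=(0,R,0).
\]
Put $\sigma=u_1+u_2$ and $\delta=u_1-u_2$. When $\sigma\le4$ we have $q\le2$, and so
\[
f=\delta^2/\sigma+y.
\]
Hence $f(x_0)=1$ and $f^*\le f(o)=1/2$. Also $\nabla f(x_0)=(0,0,1)$, so $\gap(x_0)=1$. Since $\sigma\le R$ on $P$, we have $B\le2\log R$. Theorem~\ref{thm:convex} with $\alpha=1$, $\eta_0=1$, and $\epsilon=1/8$ now gives the $\O(\log R)$ bound.

\paragraph{Descent steps are short.}
Let $\Omega$ be the set of points of $\conv\{x_0,a_1,a_2\}\cap C$ with $\sigma\le4$ and $f\le1$. On $\Omega$ we have $1-y=(\sigma-2)/(R-2)$. Therefore
\[
f\ge y\ge\frac34,\qquad\delta^2\le\sigma(1-y)\le\tau^2,\qquad\text{where }\tau:=\sqrt{\frac8{R-2}}.
\]
At a point of $\Omega$, with $\rho=\delta/\sigma$, the gradient is $\nabla f=(2\rho-\rho^2,\,-2\rho-\rho^2,\,1)$. Thus
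\[
\min_i\ip{\nabla f}{a_i}=-R(2|\rho|+\rho^2)<\tfrac12-2\rho^2=\ip{\nabla f}o<\ip{\nabla f}{x_0},
\]
and the FW vertex is $a_1$ or $a_2$.

Suppose that $x$ and $x^+=x+\gamma(a_i-x)$ both lie in $\Omega$. Then $\gamma(R-|\delta|)\le|\delta^+-\delta|\le2\tau$. Since $|\delta|\le\sigma$,
\begin{equation}\label{eq:short}
\sigma^+-\sigma=\gamma(R-\sigma)\le2\tau.
\end{equation}

We show by induction that $x_t\in\Omega$ and $\sigma_t\le2+2\tau t$ for all $t<1/\tau$. This holds for $t=0$. Assume that it holds for $t$ and that $t+1<1/\tau$. Suppose that $\sigma_{t+1}>4$. The point of $[x_t,x_{t+1}]$ with $\sigma=4$ has $f\le1$ by convexity, so it lies in $\Omega$. Applying \eqref{eq:short} to this point gives $4\le2+2\tau(t+1)<4$, a contradiction. Hence $x_{t+1}\in\Omega$, and \eqref{eq:short} completes the induction.

It follows that $f(x_t)\ge3/4\ge f^*+1/4$ for all $t<1/\tau=\sqrt{(R-2)/8}$.\qed

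\end{document}
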